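\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbu}{\boldsymbol{u}}
\newcommand{\bbv}{\boldsymbol{v}}
\newcommand{\bbz}{\boldsymbol{z}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dive}{div}

\title[Strict bounds for a Cross-Diffusion-Cahn-Hilliard energy]{A short proof of strict bounds for the local minimizers of a Cross-Diffusion-Cahn-Hilliard energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

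\begin{document}

\begin{abstract}
Cauvin-Vila, Ehrlacher, Marino and Pietschmann showed that the local minimizers of a multi-species degenerate Ginzburg-Landau energy, under mass and volume-filling constraints, are uniformly bounded away from zero. We give a one-page proof with a single competitor. The separating species is truncated to an interval of fixed length in the entropy variable, and the other species fill the remaining volume in constant proportions. The proof gives an explicit bound that does not depend on the minimizer, on the gradient coefficient or on the shape of the domain. It also yields the proportionality of the non-separating species, from which the optimality conditions follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the analysis, due to Cauvin-Vila, Ehrlacher, Marino and Pietschmann \cite{CEMP}, of the local minimizers of the free energy
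\begin{equation}\label{eq:energy}
E(\bbu):=\into\Big[\sum_{i=0}^n (u_i\ln u_i-u_i+1)+\frac{\eps}{2}|\nabla u_0|^2+\beta u_0(1-u_0)\Big]\,dx,\qquad \eps,\beta>0 .
\end{equation}
Here $\bbu=(u_0,\dots,u_n)$ lists the volume fractions of $n+1$ species in a domain $\Om$. They are nonnegative, add up to one and have prescribed masses. Only the species $u_0$ tends to form a phase of its own. The gradient flow of $E$ is the cross-diffusion Cahn-Hilliard system of \cite{EMP}.

The central result on minimizers is \cite[Theorem 2.3]{CEMP} (we follow the numbering of the arXiv version). It states that there is a $\delta>0$ such that every local minimizer for the $L^\infty$ topology satisfies $\delta\le u_i\le 1-n\delta$ for all $i$. This is what allows one to differentiate $E$ at a minimizer, so the proof has to get by without the Euler-Lagrange equation.

We first describe the earlier arguments for bounds of this kind and what we borrow from them.

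\subsubsection*{Competitors without mass constraints}
Ehrlacher, Marino and Pietschmann \cite{EMP} obtain strict bounds for an auxiliary problem in which the masses are free. They truncate $u_0$ from one side and spread the change over the other species according to their local shares $u_i/(1-u_0)$. See \cite{DMPZ} for a nonlocal version. These competitors do not preserve the masses.

\subsubsection*{Competitors with mass constraints}
The proof in \cite{CEMP}, whose authors credit part of the construction to \cite{GW,GWW}, is the only proof of the theorem that we know. It consists of three arguments by contradiction: for the lower bound on $u_0$, for the upper bound on $u_0$, and then for the other species. Each one truncates a species, restores its mass by a contraction towards the mean, and selects at each point a dominant species to absorb the change. A partition lemma for measurable sets then restores the other masses. We keep three ingredients of that proof: truncation, the intermediate value theorem for fixing a mass, and the evaluation of the logarithm at the competitor.

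\subsubsection*{Strict separation for Cahn-Hilliard equations}
For two species, stationary solutions are known to stay away from the pure phases \cite{AW,FW}. Systems with a gradient term for every species are studied in \cite{GGPS}. This approach starts from an equation containing the logarithm, which for a minimizer must first be justified by regularization or by identifying a subdifferential. The idea of playing the maximum of a minimizer against its minimum appears in \cite[Section 3.1]{CCELM}, for a smooth potential and through the maximum principle. It is also used to prove positivity of finite difference schemes, by moving mass between the two extremal grid points \cite{CWWW,SZ}. Our two-sided truncation is a form of this idea that needs neither an equation nor pointwise values.

\subsection{Contributions and outline}
This note contains the following.
\begin{itemize}
\item We prove \cite[Theorem 2.3]{CEMP} with one competitor and one computation, which cover both bounds and all species at once. The truncation levels are chosen so that the gain in entropy cancels the largest possible loss in the concave term. The species $u_1,\dots,u_n$ are replaced outright by multiples of the free volume, so the $n+1$ mass constraints reduce to one scalar equation.
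\item We obtain the explicit constant $\delta=e^{-2\beta}\min_i m_i/|\Om|$, where $m_i$ is the mass of $u_i$. In \cite{CEMP} the truncation level is chosen small compared with the radius of the ball on which $\bbu$ is minimal. That radius does not enter our construction, so the uniformity of $\delta$ is immediate.
\item The same computation shows that $u_1,\dots,u_n$ are proportional to $1-u_0$, which \cite{CEMP} derives later from the Euler-Lagrange system. This also shortens the proof of the optimality conditions \cite[Theorem 2.4]{CEMP}.
\end{itemize}
The proofs are in Section~\ref{sec:energy}. The Appendix, which is not needed for them, treats the potential and nonlocal terms mentioned in \cite[Remark 1.1]{CEMP}. The large-time asymptotics and the finite volume scheme of \cite{CEMP} are separate results and are not discussed here.

\subsection{The model}
Let $\Om\subset\R^d$ be a smooth bounded domain, let $n\ge1$, and fix $m_0,\dots,m_n>0$ with $\sum_{i=0}^n m_i=|\Om|$. With the convention $0\ln 0=0$, the energy is finite on the convex set
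\[
\cA_m:=\Big\{\bbu\in L^\infty(\Om)^{n+1}:\ u_0\in H^1(\Om),\quad \sum_{i=0}^n u_i=1,\quad u_i\ge0\ \text{ and }\into u_i\,dx=m_i\ \text{ for all } i\Big\}.
\]
Pointwise relations between functions are understood almost everywhere. We call $\bbu\in\cA_m$ a \emph{local minimizer} if there is an $r>0$ such that $E(\bbu)\le E(\bbv)$ for all $\bbv\in\cA_m$ with $\max_i\|v_i-u_i\|_{L^\infty(\Om)}\le r$.

Given coefficients $K_{ij}=K_{ji}>0$, the stationary cross-diffusion Cahn-Hilliard system is
\begin{equation}\label{eq:stationary}
\dive\Big(\sum_{j\ne i}K_{ij}u_iu_j\nabla(\mu_i-\mu_j)\Big)=0\quad\text{in }\Om,\qquad i=0,\dots,n,
\end{equation}
with no-flux boundary conditions, where $\mu_0:=\ln u_0-\eps\Delta u_0+\beta(1-2u_0)$ and $\mu_i:=\ln u_i$ for $i\ge1$. We write
\[
\ell(s):=\ln\frac{s}{1-s},\qquad \theta_i:=\frac{m_i}{|\Om|-m_0}\quad (i=1,\dots,n).
\]
The entropy variable $\ell$ is an increasing homeomorphism from $(0,1)$ onto $\R$, and $\sum_{i=1}^n\theta_i=1$.

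\section{Minimizers of the energy}\label{sec:energy}

Besides elementary calculus, the proof of the bounds uses only the chain rule for truncations \cite[Section 7.4]{GT}: if $w\in H^1(\Om)$ and $a<b$, then $\min\{\max\{w,a\},b\}$ belongs to $H^1(\Om)$ and has gradient $\mathbf 1_{\{a<w<b\}}\nabla w$.

\begin{theorem}\label{thm:bounds}
Let $\delta:=e^{-2\beta}\min_{0\le i\le n} m_i/|\Om|$. Every local minimizer $\bbu\in\cA_m$ of $E$ satisfies
\begin{equation}\label{eq:bounds}
\delta\le u_i\le 1-n\delta,\qquad i=0,\dots,n,
\end{equation}
and
\begin{equation}\label{eq:ui}
u_i=\theta_i(1-u_0),\qquad i=1,\dots,n.
\end{equation}
\end{theorem}

\begin{proof}
We construct $\bbv\in\cA_m$ with the properties \eqref{eq:bounds} and \eqref{eq:ui}, and then show that $\bbu=\bbv$.

\medskip\noindent
\underline{Step 1: the competitor}.
For $c\in\R$, define the levels $0<a<b<1$ and the function $v_0\in H^1(\Om)$ by
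\begin{equation}\label{eq:v0}
\ell(a)=c-\beta,\qquad \ell(b)=c+\beta,\qquad v_0:=\min\{\max\{u_0,a\},b\}.
\end{equation}
The mean of $v_0$ is continuous in $c$. It lies in $[a,b]$, so it tends to $0$ as $c\to-\infty$ and to $1$ as $c\to+\infty$. We can therefore fix $c$ such that $\into v_0\,dx=m_0$. Setting
\[
v_i:=\theta_i(1-v_0),\qquad i=1,\dots,n,
\]
we obtain $\bbv\in\cA_m$. Both factors in the product
\[
\frac ba\cdot\frac{1-a}{1-b}=e^{\ell(b)-\ell(a)}=e^{2\beta}
\]
exceed $1$, so neither exceeds $e^{2\beta}$. Since $a\le v_0\le b$, this gives
\begin{equation}\label{eq:harnack}
\essinf_\Om v_i\ \ge\ e^{-2\beta}\esssup_\Om v_i\ \ge\ e^{-2\beta}\frac{m_i}{|\Om|}\ \ge\ \delta,\qquad i=0,\dots,n,
\end{equation}
and hence also $v_i=1-\sum_{j\ne i}v_j\le1-n\delta$.

\medskip\noindent
\underline{Step 2: the energy decreases from $\bbu$ to $\bbv$}.
Let $\bbz:=\bbv-\bbu$ and $\bbu^t:=\bbu+t\bbz\in\cA_m$ for $t\in[0,1]$. The function $t\mapsto E(\bbu^t)$ is continuous on $[0,1]$. Since $t\delta\le u_i^t\le1$, we may differentiate under the integral for $0<t<1$:
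\[
\frac{d}{dt}E(\bbu^t)=\sum_{i=0}^n\into z_i\ln u_i^t\,dx+\eps\into\nabla u_0^t\cdot\nabla z_0\,dx+\beta\into(1-2u_0^t)z_0\,dx .
\]
Writing $\bbu^t=\bbv-(1-t)\bbz$, we bound the three integrands by
\[
z_i\ln u_i^t\le z_i\ln v_i-(1-t)z_i^2,\qquad \nabla u_0^t\cdot\nabla z_0\le0,\qquad (1-2u_0^t)z_0\le|z_0|.
\]
The first inequality holds because $\ln'\ge1$ on $(0,1]$, the second because $\nabla v_0\cdot\nabla z_0=0$ by the chain rule, and the third because $0\le u_0^t\le 1$. Thus
\begin{equation}\label{eq:derivative}
\frac{d}{dt}E(\bbu^t)\le\sum_{i=0}^n\into z_i\ln v_i\,dx+\beta\into|z_0|\,dx-(1-t)\|\bbz\|_{L^2(\Om)}^2 .
\end{equation}
Now insert $\ln v_i=\ln\theta_i+\ln(1-v_0)$ for $i\ge1$. Every $z_i$ has integral zero and $\sum_{i=1}^nz_i=-z_0$, so
\begin{equation}\label{eq:cancel}
\sum_{i=0}^n\into z_i\ln v_i\,dx=\into z_0\big(\ell(v_0)-c\big)\,dx=-\beta\into|z_0|\,dx .
\end{equation}
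The last equality follows from \eqref{eq:v0}, since $v_0=a$ where $z_0>0$ and $v_0=b$ where $z_0<0$. The first two terms on the right of \eqref{eq:derivative} therefore cancel, and integration in $t$ gives
\begin{equation}\label{eq:decrease}
E(\bbu^t)\le E(\bbu)-\Big(t-\frac{t^2}2\Big)\|\bbz\|_{L^2(\Om)}^2,\qquad 0\le t\le1 .
\end{equation}
As $|u_i^t-u_i|\le t$, local minimality gives $E(\bbu^t)\ge E(\bbu)$ for small $t>0$. Hence $\bbz=0$, that is, $\bbu=\bbv$.
\end{proof}

\begin{remark}
The proof works on any bounded open set in any dimension, and it uses local minimality only along line segments. By \eqref{eq:harnack}, it also gives the Harnack-type inequality $\esssup u_i\le e^{2\beta}\essinf u_i$ for every species.
\end{remark}

Because \eqref{eq:ui} is already known, scalar variations suffice to recover \cite[Theorem 2.4]{CEMP}. We use the standard regularity theory for the Neumann problem on a smooth bounded domain (see, e.g., \cite{Troianiello}). Let $w\in H^1(\Om)$ be a weak solution of $-\Delta w=g$ with $\partial_\nu w=0$, and let $0<\alpha<1$. If $g\in L^\infty(\Om)$, then $w\in H^2(\Om)\cap C^{1,\alpha}(\overline\Om)$. If $g\in C^{k,\alpha}(\overline\Om)$, then $w\in C^{k+2,\alpha}(\overline\Om)$.

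\begin{theorem}\label{thm:optimality}
Let $\bbu\in\cA_m$ be a local minimizer of $E$, and let $f(s):=\ell(s)+\beta(1-2s)$. Then $\bbu\in C^\infty(\overline\Om)^{n+1}$ and
\begin{equation}\label{eq:u0}
-\eps\Delta u_0+f(u_0)=\lambda\ \text{ in }\Om,\qquad \partial_\nu u_0=0\ \text{ on }\partial\Om,\qquad\text{where }\lambda:=\frac1{|\Om|}\into f(u_0)\,dx .
\end{equation}
Moreover, $\bbu$ is a classical solution of \eqref{eq:stationary}.
\end{theorem}

\begin{proof}
\underline{Step 1: the equation for $u_0$}.
Let $\varphi\in C^\infty(\overline\Om)$ and $\psi:=\varphi-|\Om|^{-1}\into\varphi\,dx$. By \eqref{eq:bounds}, for small $|t|$ the function $\bbu+t\psi\,(1,-\theta_1,\dots,-\theta_n)$ lies in $\cA_m$ and its energy is differentiable in $t$. The derivative vanishes at $t=0$. In view of \eqref{eq:ui}, this reads
\[
0=\into\big[\eps\nabla u_0\cdot\nabla\psi+f(u_0)\psi\big]\,dx=\into\big[\eps\nabla u_0\cdot\nabla\varphi+(f(u_0)-\lambda)\varphi\big]\,dx .
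\]
Since $f(u_0)$ is bounded, the identity extends by density to $\varphi\in H^1(\Om)$. This is the weak form of \eqref{eq:u0}.

\medskip\noindent
\underline{Step 2: regularity and stationarity}.
The function $f$ is smooth on $[\delta,1-\delta]$. The regularity results above thus give $u_0\in C^{1,\alpha}(\overline\Om)$ and then, by induction, $u_0\in C^\infty(\overline\Om)$. By \eqref{eq:ui}, all the $u_i$ are smooth and $\mu_0-\mu_i=\lambda-\ln\theta_i$ for $i\ge1$. All differences $\mu_i-\mu_j$ are therefore constant, and every flux in \eqref{eq:stationary} vanishes on $\overline\Om$.
\end{proof}

Equation \eqref{eq:u0} explains, after the fact, the choice of levels in \eqref{eq:v0}. If $u_0$ attains its extrema inside $\Om$, evaluating the equation there as in \cite{CCELM} gives $f(\max u_0)\le\lambda\le f(\min u_0)$. It follows that $\ell(u_0)$ oscillates by at most $2\beta$. The competitor imposes this bound on the oscillation in advance, and the mass determines where the interval lies.

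\section{Appendix}

Let $V_i\in L^\infty(\Om)$, $c_{ij}\in\R$ and $L\in L^1(\R^d)$. Extending the $u_j$ by zero outside $\Om$, set
\[
G(\bbu):=\sum_{i=0}^n\into V_iu_i\,dx+Q(\bbu),\qquad Q(\bbu):=\sum_{i,j=0}^nc_{ij}\into u_i\,(L*u_j)\,dx .
\]
The relation \eqref{eq:ui} need not hold for minimizers of $E+G$. The bounds still follow from the same argument once the constants $\theta_i$ are replaced by Gibbs weights. We normalize these weights by the usual variational argument for matrix scaling, a problem that goes back to \cite{Sinkhorn} and earlier work.

\begin{proposition}
Let $B:=\max_i\big(\|V_i\|_{L^\infty}+\|L\|_{L^1}\sum_{j}(|c_{ij}|+|c_{ji}|)\big)$. Every local minimizer $\bbu\in\cA_m$ of $E+G$ satisfies $u_i\ge e^{-2\beta-8B}m_i/|\Om|$ for $i=0,\dots,n$.
\end{proposition}

\begin{proof}
Let $\check L(x):=L(-x)$ and $g_i:=V_i+\sum_j(c_{ij}L*u_j+c_{ji}\check L*u_j)$. Then $|g_i|\le B$ and, for bounded $\bbz$,
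\[
\frac d{dt}G(\bbu+t\bbz)=\sum_{i=0}^n\into g_iz_i\,dx+2tQ(\bbz).
\]
Define $v_0$ by \eqref{eq:v0} with $\beta+2B$ in place of $\beta$, again choosing $c$ so that $v_0$ has mass $m_0$. For $p\in(0,\infty)^n$ put
\[
Z_p:=\sum_{j=1}^np_je^{-g_j},\qquad \Phi(p):=\into(1-v_0)\ln Z_p\,dx-\sum_{j=1}^nm_j\ln p_j .
\]
On the simplex $\sum_j p_j=1$ we have $|\ln Z_p|\le B$, so $\Phi(p)\to+\infty$ as $\min_jp_j\to0$. Hence $\Phi$ has a minimizer $p$ on the simplex. Since $\into(1-v_0)\,dx=\sum_{j\ge1}m_j$, the function $\Phi$ is invariant under dilations, so $p$ minimizes it on all of $(0,\infty)^n$. The equations $p_i\,\partial_i\Phi(p)=0$ say that the functions
\[
v_i:=\frac{p_ie^{-g_i}}{Z_p}\,(1-v_0),\qquad i=1,\dots,n,
\]
have masses $m_i$. Thus $\bbv\in\cA_m$. Each of $\ln v_0,\dots,\ln v_n$ oscillates by at most $2(\beta+2B)+4B$, so $\bbv$ satisfies the asserted bound, as in \eqref{eq:harnack}.

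Let $\bbz:=\bbv-\bbu$. Inequality \eqref{eq:derivative} holds as before, while \eqref{eq:cancel} is replaced by
\[
\sum_{i=0}^n\into z_i(\ln v_i+g_i)\,dx=\into z_0\big(\ell(v_0)-c+g_0+\ln Z_p\big)\,dx\le-\beta\into|z_0|\,dx .
\]
Therefore $\frac d{dt}(E+G)(\bbu+t\bbz)\le-(1-t)\|\bbz\|_{L^2(\Om)}^2+2tQ(\bbz)$ for $0<t<1$. If $\bbz\ne0$, the right-hand side is negative for all small $t$, which contradicts local minimality. Hence $\bbu=\bbv$.
\end{proof}

\end{document}
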